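\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\FF}{\mathbb F}
\newcommand{\1}{\mathbf 1}
\newcommand{\uu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\ww}{\mathbf w}
\newcommand{\zz}{\mathbf z}
\newcommand{\ff}{\mathbf f}
\newcommand{\pphi}{\boldsymbol\phi}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\{1,\dots,m\}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Mis}{\mathfrak M}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{mainthm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}

\begin{document}

\title[Convergence for discounted HJ systems]{A short proof of convergence\\ for discounted Hamilton--Jacobi systems}
\author{Claude}
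\date{Autonomous unpublished manuscript}
\keywords{vanishing discount, weakly coupled systems, viscosity solutions, comparison principle}
\subjclass[2020]{35B40, 35F21, 49L25}

\begin{abstract}
Davini and Zavidovique proved that the solutions of a weakly coupled system of discounted convex Hamilton--Jacobi equations on a closed manifold converge as the discount factor vanishes. We deduce their theorem from the comparison principle, applied to one convex combination of two functions. The proof uses no representation formula, no duality and no Mather measure.
\end{abstract}

\maketitle

\section*{Introduction}

Let $M$ be a closed connected Riemannian manifold. This note concerns the limit $\lambda\to0^+$ in the weakly coupled system
\[
\lambda u_i+\sum_{j=1}^m b_{ij}u_j+H_i(x,Du_i)=c\qquad\text{in $M$},\qquad i\in\ind.
\]
The Hamiltonians $H_i:T^*M\to\R$ are continuous, and convex and coercive in the momentum. The matrix $B=(b_{ij})$ is irreducible, its off--diagonal entries are nonpositive, and its rows sum to zero. Writing $\uu=(u_i)_i$, $\HH(x,D\uu)=\big(H_i(x,Du_i)\big)_i$ and $\1=(1,\dots,1)^T$, the system becomes
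\begin{equation}\label{intro discounted}
\lambda\uu+B\uu+\HH(x,D\uu)=c\1\qquad\text{in $M$}.
\end{equation}
For $\lambda>0$ it has exactly one viscosity solution. For $\lambda=0$ it is solvable for exactly one constant $c=c(\HH)$, and the resulting \emph{critical system}
\begin{equation}\label{intro critical}
B\uu+\HH(x,D\uu)=c(\HH)\1\qquad\text{in $M$}
\end{equation}
may have many solutions, even modulo constants. Our purpose is to give an elementary proof of the following result of Davini and Zavidovique \cite[Theorem 1]{DZ}.

\begin{mainthm}\label{main}
For $\lambda>0$, denote by $\uu^\lambda$ the solution of \eqref{intro discounted} with $c=c(\HH)$. There is a solution $\uu^0$ of \eqref{intro critical} such that $\uu^\lambda\to\uu^0$ uniformly in $M$ as $\lambda\to0^+$.
\end{mainthm}

The family $(\uu^\lambda)_{0<\lambda\leq1}$ is easily seen to be relatively compact, so the problem is to show that it has only one accumulation point as $\lambda\to0^+$. This will follow from a single observation: \emph{a subsolution $\vv$ of \eqref{intro critical} that lies below $\uu^\delta$ also lies below $\uu^\lambda$ for every $\lambda<\delta$.} The reason is that
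\[
\Big(1-\frac\lambda\delta\Big)\vv+\frac\lambda\delta\,\uu^\delta
\]
lies above $\vv$ and is a subsolution of the system solved by $\uu^\lambda$.

The limit can be identified afterwards. Item (i) below comes with the proof of Theorem \ref{main}. Item (ii) is the description found in \cite{DZ}.

\begin{mainthm}\label{limit}
The function $\uu^0$ is
\begin{itemize}
\item[(i)] the pointwise supremum of the subsolutions $\vv$ of \eqref{intro critical} such that $\vv\leq\uu^\lambda$ for some $\lambda>0$;
\item[(ii)] the largest subsolution of \eqref{intro critical} whose integral against every Mather measure is nonpositive.
\end{itemize}
\end{mainthm}

The discounted approximation goes back to Lions, Papanicolaou and Varadhan \cite{LPV}. For one equation, convergence was proved by Davini, Fathi, Iturriaga and Zavidovique \cite{DFIZ}, and Ziliotto \cite{Zi} showed that it can fail without convexity. The proof for systems in \cite{DZ} builds on the random Lax--Oleinik formula of \cite{DSZ}: it constructs minimizing random curves and shows that their discounted occupation measures accumulate on Mather measures. Ishii \cite{Is} and Ishii and Jin \cite{IJ}, following \cite{IMT}, obtained the corresponding measures from a minimax theorem and covered more general couplings. For one equation, Mitake and Tran \cite{MT} used the nonlinear adjoint method, and Ni and Zavidovique \cite{NZ} recently gave a short proof by averaging along truncated calibrated curves. Each of these proofs, once compactness is known, constructs measures attached to $\uu^\lambda$ and studies their weak limits. Proposition \ref{key} replaces all of that part.

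The closest measure--free argument we know of concerns one equation for which constants are critical subsolutions. In that case the discounted solutions are nonnegative, hence monotone in $\lambda$ by comparison, see for instance \cite[Proposition 5.1]{Za}. Proposition \ref{key} may be viewed as a substitute for this monotonicity in the general case. Taking convex combinations of subsolutions is a classical device in uniqueness proofs, see \cite{Is87}, but we have not found it used in this way for the vanishing discount problem.

Section \ref{sec prelim} contains the assumptions and the standard comparison and compactness results, with proofs. Theorem \ref{main} and Theorem \ref{limit}(i) are proved in Section \ref{sec convergence}. Section \ref{sec Mather}, which is not needed for convergence, proves Theorem \ref{limit}(ii).

\numberwithin{equation}{section}

\section{Preliminaries}\label{sec prelim}

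\subsection{Notations}
Inequalities between $\R^m$--valued functions are meant pointwise and componentwise. For $\uu\in C(M)^m$ we set $\max\uu:=\max_{i}\max_{M}u_i$ and $\|\uu\|_\infty:=\max_i\max_M|u_i|$. The Riemannian norms on $TM$ and $T^*M$ are denoted by $|\cdot|$, and the duality pairing by $\langle\cdot,\cdot\rangle$. For $u\in C(M)$, the superdifferential $D^+u(x)$ is the set of all $D\phi(x)$ such that $\phi$ is $C^1$ and $u-\phi$ has a local maximum at $x$. The subdifferential $D^-u(x)$ is defined in the same way with local minima.

\subsection{Weakly coupled systems}
As in \cite{DZ}, we assume that each $H_i$ is continuous on $T^*M$ and that
\begin{itemize}
\item[(H1)] $H_i(x,\cdot)$ is convex for every $x\in M$;
\item[(H2)] $H_i(x,p)\to+\infty$ as $|p|\to+\infty$, uniformly in $x\in M$;
\item[(B1)] $b_{ij}\leq0$ if $i\neq j$, and $B\1=0$;
\item[(B2)] $B$ is irreducible.
\end{itemize}
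A function $\uu\in C(M)^m$ is a (viscosity) \emph{subsolution} of \eqref{intro discounted} if, for all $x$ and $i$,
\[
\lambda u_i(x)+(B\uu)_i(x)+H_i(x,p)\leq c\qquad\text{for every $p\in D^+u_i(x)$}.
\]
It is a \emph{supersolution} if the opposite inequality holds for every $p\in D^-u_i(x)$, and a \emph{solution} if it is both.

The statement of Theorem \ref{main} presupposes two classical facts, which we take as given: system \eqref{intro discounted} has a solution when $\lambda>0$ (Perron's method, see \cite{EL,IK}), and there is a unique constant $c(\HH)$ for which \eqref{intro critical} has a solution (see \cite{CLLN,DZ14}). Assumption (B2) plays no other role.

Replacing $H_i$ by $H_i-c(\HH)$, \emph{we assume from now on that $c(\HH)=0$}. We set
\[
\FF[\ww]:=B\ww+\HH(x,D\ww),
\]
so that the system under study is
\begin{equation}\label{S}
\lambda\uu+\FF[\uu]=0\qquad\text{in $M$}.
\end{equation}
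Its solutions and subsolutions for $\lambda=0$ are called \emph{critical}. If $\ww$ is Lipschitz, $\FF[\ww]$ is defined almost everywhere by Rademacher's theorem. By (B1) and (H1), for Lipschitz $\vv,\ww$, for $a\in\R$ and for $\theta\in[0,1]$, we have
\begin{equation}\label{convex}
\FF[\ww+a\1]=\FF[\ww],\qquad
\FF[(1-\theta)\vv+\theta\ww]\leq(1-\theta)\FF[\vv]+\theta\,\FF[\ww]\qquad\text{a.e.}
\end{equation}

We use two textbook properties of viscosity solutions, see \cite{BCD,Ba}.
\begin{itemize}
\item[(V1)] If $u\in C(M)$ and $|p|\leq\kappa$ for all $x\in M$ and $p\in D^+u(x)$, then $u$ is $\kappa$--Lipschitz.
\item[(V2)] (Stability) A uniform limit of solutions of \eqref{S} with $\lambda=\lambda_n\to0$ is a critical solution.
\end{itemize}
By (H2) and (V1), every subsolution $\ww$ of \eqref{S} is Lipschitz. Since $Dw_i(x)\in D^+w_i(x)$ at points of differentiability, it satisfies $\lambda\ww+\FF[\ww]\leq0$ a.e.

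The remaining results of this section are well known, and we prove them only to be self--contained. The first is the usual regularization by convolution, cf.\ \cite{FM}.

\begin{lemma}\label{smoothing}
Let $\ww:M\to\R^m$ be Lipschitz, let $\ff\in C(M)^m$, and assume $\FF[\ww]\leq\ff$ a.e. For every $\eps>0$ there is $\pphi\in C^1(M)^m$ such that $\|\pphi-\ww\|_\infty\leq\eps$ and $\FF[\pphi]\leq\ff+\eps\1$ in $M$.
\end{lemma}

\begin{proof}
Fix $i$. The function $g:=f_i-(B\ww)_i$ is continuous and $H_i(x,Dw_i)\leq g$ a.e. Let $(\chi_k)$ be a finite smooth partition of unity, each $\chi_k$ being supported in a chart. In that chart, set $\psi_k:=\rho_r*w_i$, where $\rho_r$ is a standard mollifier of small radius $r$. Jensen's inequality, the boundedness of $Dw_i$ and the continuity of $H_i$ and $g$ give
\[
H_i\big(x,D\psi_k(x)\big)\leq\int\rho_r(x-y)\,H_i\big(x,Dw_i(y)\big)\dd y\leq g(x)+o(1)
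\]
as $r\to0$, uniformly on the support of $\chi_k$. The function $\phi_i:=\sum_k\chi_k\psi_k$ tends uniformly to $w_i$ and, since $\sum_kD\chi_k=0$,
\[
D\phi_i=\sum_k\chi_kD\psi_k+\sum_k(\psi_k-w_i)D\chi_k .
\]
The first sum is a convex combination of uniformly bounded covectors, and the second tends uniformly to $0$. Hence $H_i(x,D\phi_i)\leq g+o(1)$ uniformly in $M$. As $B\pphi\to B\ww$ uniformly, it suffices to take $r$ small.
\end{proof}

\begin{prop}[Comparison]\label{comparison}
Let $\lambda>0$ and let $\uu$ be a supersolution of \eqref{S}. If $\ww$ is Lipschitz and $\lambda\ww+\FF[\ww]\leq0$ a.e., then $\ww\leq\uu$.
\end{prop}

\begin{proof}
Let $\eps>0$ and take $\pphi$ from Lemma \ref{smoothing} with $\ff=-\lambda\ww$. Let $(x,i)$ be a point where $\zz:=\pphi-\uu$ attains $\max\zz$. Then $D\phi_i(x)\in D^-u_i(x)$, so at $x$ we have
\[
\lambda\phi_i+(B\pphi)_i+H_i(x,D\phi_i)\leq(1+\lambda)\eps,\qquad
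\lambda u_i+(B\uu)_i+H_i(x,D\phi_i)\geq0 .
\]
By (B1), $(B\zz)_i(x)=\sum_{j\neq i}b_{ij}\big(z_j(x)-z_i(x)\big)\geq0$. Subtracting the two inequalities thus gives $\lambda\max(\pphi-\uu)\leq(1+\lambda)\eps$. Now let $\eps\to0$.
\end{proof}

In particular, the solution $\uu^\lambda$ of \eqref{S} is unique when $\lambda>0$.

\begin{prop}[Compactness]\label{compact}
The family $(\uu^\lambda)_{0<\lambda\leq1}$ is equi--bounded and equi--Lipschitz.
\end{prop}

\begin{proof}
Let $\vv$ be a critical solution and $A:=\|\vv\|_\infty$. The critical solutions $\vv-A\1\leq0$ and $\vv+A\1\geq0$ are, respectively, a subsolution and a supersolution of \eqref{S}. By Proposition \ref{comparison}, $\uu^\lambda$ lies between them, so $\|\uu^\lambda\|_\infty\leq2A$. The system then bounds $H_i(x,p)$ from above for $p\in D^+u_i^\lambda(x)$, uniformly in $x$, $i$ and $\lambda\leq1$. We conclude by (H2) and (V1).
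\end{proof}

\section{Convergence of the discounted solutions}\label{sec convergence}

The following proposition is the new step.

\begin{prop}\label{key}
Let $\vv$ be a critical subsolution and let $0<\lambda<\delta$. If $\vv\leq\uu^\delta$, then $\vv\leq\uu^\lambda$.
\end{prop}

\begin{proof}
Set $\theta:=\lambda/\delta$ and $\ww:=(1-\theta)\vv+\theta\uu^\delta$, so that $\vv\leq\ww\leq\uu^\delta$. By \eqref{convex}, almost everywhere in $M$,
\[
\FF[\ww]\leq(1-\theta)\FF[\vv]+\theta\,\FF[\uu^\delta]\leq-\theta\delta\,\uu^\delta=-\lambda\uu^\delta\leq-\lambda\ww .
\]
Proposition \ref{comparison} gives $\ww\leq\uu^\lambda$, hence $\vv\leq\uu^\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{compact} and the Arzel\`a--Ascoli theorem, the family $(\uu^\lambda)_{0<\lambda\leq 1}$ is relatively compact in $C(M)^m$. By (V2), its accumulation points as $\lambda\to0^+$ are critical solutions. It remains to show that any two of them, $\uu$ and $\widetilde\uu$, coincide.

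Given $\eps>0$, choose $\delta>0$ with $\|\uu-\uu^\delta\|_\infty\leq\eps$. Then $\uu-\eps\1$ is a critical subsolution lying below $\uu^\delta$. By Proposition \ref{key},
\[
\uu-\eps\1\leq\uu^\lambda\qquad\text{for every $\lambda\in(0,\delta)$},
\]
and therefore $\uu-\eps\1\leq\widetilde\uu$. Since $\eps$ is arbitrary, $\uu\leq\widetilde\uu$. By symmetry, $\uu=\widetilde\uu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{limit}(i)]
By Proposition \ref{key}, a critical subsolution lying below some $\uu^\lambda$ lies below $\uu^0$. On the other hand, $\uu^0-\eps\1$ is such a subsolution for every $\eps>0$.
\end{proof}

\begin{remark}
Nothing changes in the above proofs if $B$ depends continuously on $x$ and satisfies (B1) at each point, provided \eqref{S} has a solution for every $\lambda\geq0$. For $m=1$ and $B=0$, they give the convergence theorem of \cite{DFIZ}.
\end{remark}

\section{Mather measures and the limit solution}\label{sec Mather}

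We now recover the description of $\uu^0$ given in \cite{DZ}. On $X:=TM\times\ind$, consider the Lagrangian
\[
L(x,q,i):=\sup_{p\in T_x^*M}\big\{\langle p,q\rangle-H_i(x,p)\big\}\in\R\cup\{+\infty\}.
\]
It is lower semicontinuous and bounded from below. (In \cite{DZ} the $H_i$ are first made superlinear, which makes $L$ finite. What follows applies with or without this modification.) We regard $\ff\in C(M)^m$ as the function $(x,q,i)\mapsto f_i(x)$ on $X$. If $\pphi:M\to\R^m$ is differentiable at $x$, we write
\[
\mathcal A\pphi(x,q,i):=(B\pphi)_i(x)+\langle D\phi_i(x),q\rangle .
\]
Fenchel's inequality reads
\begin{equation}\label{fenchel}
(\mathcal A\pphi-L)(x,q,i)\leq\FF[\pphi]_i(x),
\end{equation}
with equality when $q$ is a subgradient of $H_i(x,\cdot)$ at $D\phi_i(x)$. The next definition is that of \cite{DZ}.

\begin{definition}
A Borel probability measure $\mu$ on $X$ is \emph{closed} if $\int|q|\dd\mu<+\infty$ and $\int\mathcal A\pphi\dd\mu=0$ for all $\pphi\in C^1(M)^m$. A \emph{Mather measure} is a minimizer of $\int L\dd\mu$ among closed measures. The set of Mather measures is denoted by $\Mis_0$.
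\end{definition}

We start with the easy inequalities, which are obtained as in \cite{DFIZ,DZ}.

\begin{lemma}\label{easy}
Every closed measure $\mu$ satisfies $\int L\dd\mu\geq0$. If $\int L\dd\mu=0$, then $\int\uu^0\dd\mu\leq0$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{smoothing} with $\ww=\uu^\lambda$ and $\ff=-\lambda\uu^\lambda$. By \eqref{fenchel}, $\mathcal A\pphi+\lambda\uu^\lambda\leq L+\eps$ on $X$. Integrating and letting $\eps\to0$, we get $\lambda\int\uu^\lambda\dd\mu\leq\int L\dd\mu$. Letting $\lambda\to0^+$ gives the first assertion. For the second, divide by $\lambda$ before passing to the limit.
\end{proof}

The measures we need are produced by separating two convex sets. This way of constructing Mather measures is borrowed from the duality approach of \cite{IMT,Is,DI}.

\begin{prop}\label{duality}
For every critical subsolution $\vv$ there is a closed measure $\mu$ such that $\int L\dd\mu=0$ and $\int\vv\dd\mu\geq\max(\vv-\uu^0)$.
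\end{prop}

\begin{proof}
Set $a:=\max(\vv-\uu^0)$ and let $\kappa$ be a Lipschitz constant for $\vv$. Let $R$ bound the norms of the subgradients of the functions $H_i(x,\cdot)$ at all $p$ with $|p|\leq\kappa+1$, and consider the compact set $K:=\{(x,q,i)\in X:|q|\leq R\}$. Let $\mathcal G$ be the set of all $g\in C(K)$ such that
\begin{equation}\label{G}
g\geq\vv+\mathcal A\pphi-sL\quad\text{on $K$},\qquad\text{for some $\pphi\in C^1(M)^m$ and $s>0$.}
\end{equation}
This set is nonempty and convex.

We claim that $\max_Kg\geq a$ for every $g\in\mathcal G$. Take $\pphi$ and $s$ as in \eqref{G} and set $\ww:=(1-\lambda s)\vv+\lambda\pphi$, where $\lambda\in(0,1/s)$ is so small that $\ww$ is $(\kappa+1)$--Lipschitz. Let $x$ be a point of differentiability of $\vv$, let $i\in\ind$, and let $q$ be a subgradient of $H_i(x,\cdot)$ at $Dw_i(x)$. Then $(x,q,i)\in K$ and $L(x,q,i)$ is finite. At this point, \eqref{fenchel} and \eqref{G} give
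\[
\FF[\ww]_i(x)=\mathcal A\ww-L=(1-\lambda s)(\mathcal A\vv-L)+\lambda(\mathcal A\pphi-sL)\leq\lambda\big(\max_Kg-v_i(x)\big).
\]
So Proposition \ref{comparison} applies to $\ww-\big(\max_Kg+\|\ww-\vv\|_\infty\big)\1$ and shows that this function lies below $\uu^\lambda$. As $\lambda\to0^+$ we have $\ww\to\vv$ uniformly, hence $\vv-(\max_Kg)\1\leq\uu^0$. This proves the claim.

Thus $\mathcal G$ does not meet the open convex set $\mathcal U:=\{h\in C(K):\max_Kh<a\}$. By the Hahn--Banach and Riesz theorems, there is a nonzero signed measure $\mu$ on $K$ such that $\int h\dd\mu\leq\int g\dd\mu$ for all $h\in\mathcal U$ and $g\in\mathcal G$. Since $\mathcal U$ is stable under subtraction of nonnegative functions, $\mu$ is nonnegative, and we normalize it to be a probability measure. Taking $h$ constant, we find $\int g\dd\mu\geq a$ for all $g\in\mathcal G$.

Each function $\vv+\mathcal A\pphi-sL$ is upper semicontinuous and bounded from above on $K$. It is therefore a decreasing limit of continuous functions, and these belong to $\mathcal G$. By monotone convergence,
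\[
\int\vv\dd\mu+\int\mathcal A\pphi\dd\mu-s\int L\dd\mu\geq a\qquad\text{for all $\pphi\in C^1(M)^m$ and $s>0$.}
\]
In particular $\int L\dd\mu$ is finite. Replacing $\pphi$ by $t\pphi$ with $t\to\pm\infty$ shows that $\mu$ is closed. Letting $s\to+\infty$ gives $\int L\dd\mu\leq0$, so $\int L\dd\mu=0$ by Lemma \ref{easy}. The inequality now reduces to $\int\vv\dd\mu\geq a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{limit}(ii)]
By Lemma \ref{easy} and Proposition \ref{duality}, the set $\Mis_0$ is nonempty and consists of the closed measures with $\int L\dd\mu=0$. Lemma \ref{easy} then gives $\int\uu^0\dd\mu\leq0$ for every $\mu\in\Mis_0$. If $\vv$ is any critical subsolution with this property, Proposition \ref{duality} yields $\max(\vv-\uu^0)\leq0$.
\end{proof}

\end{document}
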